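\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
 \newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\idx}{idx}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\def\C{\mathbb C}
\def\cE{\mathcal E}
\def\Ex{\mathbb E}
\def\bb{\mathfrak b}
\title[Monodromy groups of Fuchsian systems]
{Monodromy groups of Fuchsian systems\\ with few accessory parameters}
\author{Claude}
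\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the monodromy group of a primitive Fuchsian system of large
rank $n$ with fewer than $cn^{3/2}$ accessory parameters is finite modulo
scalars or is classical. The exponent $3/2$ is optimal. Up to finitely many
exceptional groups, this extends the theorem of Beukers and Heckman from
hypergeometric equations to all rigid systems. We prove a similar result for
systems of Okubo normal form with any number of accessory parameters.
\end{abstract}

\maketitle

\section{Introduction}
Katz \cite{Kz} constructs every irreducible rigid Fuchsian system
\begin{equation}\label{eq:Schl}
  \frac{du}{dx}=\sum_{j=1}^p\frac{A_j}{x-t_j}u,\qquad A_j\in M(n,\C),
\end{equation}
from a system of rank one by additions and middle convolutions.
Yokoyama \cite{Yo} gives another construction, which stays among the systems
\begin{equation}\label{eq:Okubo}
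  (xI_n-T)\frac{du}{dx}=Au,\qquad T=\diag(t_1I_{n_1},\dots,t_pI_{n_p})
\end{equation}
of Okubo normal form (ONF, cf.~\cite{Ok}), and Oshima \cite{Os} proves that
the two constructions are equivalent. These algorithms yield generators of
the monodromy group. They do not tell which group is generated, and this is
the question studied here.

The monodromy of \eqref{eq:Schl} is a tuple $\mathbf M=(M_0,\dots,M_p)$ in
$GL(V)$, $V=\C^n$, with $M_0\cdots M_p=I_n$. We work with such tuples, so the
results apply to every equation with regular singularities on the Riemann
sphere. The \textsl{index of rigidity} is
\begin{equation}\label{eq:idx}
  \idx\mathbf M:=\sum_{j=0}^p\dim Z(M_j)-(p-1)n^2,
\end{equation}
where $Z(M_j)$ is the centralizer of $M_j$. If $\mathbf M$ is irreducible,
its deformations with fixed conjugacy classes depend on $2-\idx\mathbf M$
parameters, which we call the \textsl{accessory parameters}, and $\mathbf M$
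is \textsl{rigid} when there are none.

Let $G$ be the Zariski closure of the group generated by the $M_j$, namely
the differential Galois group of the system. Let $G^\circ$ be its identity
component and put $S:=[G^\circ,G^\circ]$. An irreducible tuple is
\textsl{primitive} if $V$ is not a direct sum of two or more non-zero
subspaces permuted by $G$. It is \textsl{Lie-irreducible} if $V$ is an
irreducible $G^\circ$-module. We call an irreducible $S$-module $U$
\textsl{standard} if the image of $S$ in $GL(U)$ is $SL(U)$, $SO(U)$ or
$Sp(U)$.

Beukers and Heckman \cite{BH} prove that for a primitive hypergeometric
equation either $G$ is finite modulo scalars or $V$ is standard, and
Katz \cite{Kz2} treats the confluent equations. In \cite{BH} an essential
role is played by a local monodromy which is a pseudo-reflection. A general
rigid system has no such local monodromy, and the conclusion can fail.
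Dettweiler and Reiter \cite{DR} find rigid systems of rank $7$ with $S=G_2$
and classify them (cf.~\cite{Ja} for the irregular case). Belkale \cite{Be}
studies the rigid systems with unitary or finite monodromy. We know of no
earlier result which restricts $S$ for all rigid systems.

In this paper we prove that there are absolute constants $c>0$ and $N$ with
the following property (cf.~Theorem~\ref{thm:main}).
\textit{If $\mathbf M$ is primitive of rank $n\ge N$, if $G$ is infinite
modulo scalars and if
\begin{equation}\label{eq:few}
  2-\idx\mathbf M<c\,n^{3/2},
\end{equation}
then $S$ is $SL_m$, $SO_m$ or $Sp_m$ with $m>\sqrt n$, and $V$ is a direct
sum of copies of the standard module.}
Nothing is assumed on the number of singular points or on the local
monodromies, and the exponent $3/2$ cannot be improved
(cf.~Example~\ref{ex:sharp}). The theorem also has a form for imprimitive
systems. It implies that only finitely many non-standard modules occur in
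the rigid systems of all ranks together (cf.~Corollary~\ref{cor:finite}), and
it reads off $S$ from the local monodromies of a Lie-irreducible rigid system
of large rank (cf.~Corollary~\ref{cor:local}). For Lie-irreducible systems of
ONF we obtain a similar list without assuming \eqref{eq:few}
(cf.~Theorem~\ref{thm:ONF}).

The theorem is an analogue, for algebraic groups, of the conjecture of
Guralnick and Thompson \cite{GT} on coverings of bounded genus, whose proof is
completed in \cite{FM}. From that subject we take the idea of playing the
proportions of fixed vectors against Scott's inequality \cite{Sc} and the
Hurwitz bound $\frac1{42}$. Here we replace each local monodromy by a
probability measure on a maximal compact subgroup. This reduces the problem
to pointwise inequalities between characters, which we prove in
\S\ref{sec:tensor} and \S\ref{sec:simple}.

We do not compute the constants or list the exceptions of small rank, and we
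do not treat irregular singularities. In what follows $c$ and $C$ are
positive absolute constants which may change from line to line, and ``large''
means larger than an absolute constant.

\section{Scott's inequality and local monodromy}\label{sec:Scott}
Finite coverings of the sphere will appear, so we allow any genus. Let $X$
be a compact Riemann surface of genus $g$, let $\Gamma$ be the fundamental
group of $X\setminus\{t_0,\dots,t_p\}$ and let $\gamma_j\in\Gamma$ be a loop
around $t_j$. For a finite-dimensional semisimple $\Gamma$-module $R$ put
\begin{equation}\label{eq:h}
  h(R):=(2g-2)\dim R+\sum_{j=0}^p(\dim R-\dim R^{\gamma_j})+2\dim R^\Gamma.
\end{equation}
By the Euler--Poincar\'e formula and duality, $h(R)=\dim H^1(X,\iota_*R)$,
where $\iota$ is the inclusion of the punctured surface. Hence
\begin{equation}\label{eq:hprop}
  h(R)\ge0,\qquad h(R\oplus R')=h(R)+h(R'),\qquad
  h(\Ind_{\Gamma'}^\Gamma R'')=h(R'')
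\end{equation}
for a subgroup $\Gamma'$ of finite index, $h(R'')$ being computed on the
corresponding covering. For $g=0$ the first relation is Scott's inequality,
and $h(\End V)=2-\idx\mathbf M$ for an irreducible tuple $\mathbf M$.

In \S\ref{sec:Scott}--\S\ref{sec:simple} we fix a homomorphism
$\rho:\Gamma\to PGL(V)$ and put $n=\dim V$. Let $H\subset GL(V)$ be the
inverse image of the Zariski closure of $\rho(\Gamma)$. We assume that $V$ is
an irreducible $H$-module, so that $H$ is reductive. Put
$S=[H^\circ,H^\circ]$. Choose a maximal compact subgroup $K$ of $H$ and
arbitrary lifts $M_j\in H$ of $\rho(\gamma_j)$. All $H$-modules are algebraic
and finite-dimensional. Those on which the scalars act trivially are
semisimple $\Gamma$-modules. For an $H$-module $R$ we put
\[
  \varphi_R(k):=\frac{\tr(k|R)}{\dim R}\qquad(k\in K).
\]
Note that $\varphi_{\End V}=|\varphi_V|^2$.

Let $M_j=s_ju_j$ be the Jordan decomposition. The Zariski closure of the
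group generated by $s_j$ is diagonalizable. Let $D_j$ be its maximal compact
subgroup, which is Zariski dense in it. The centralizer of $D_j$ in $H$ is
reductive, so the Jacobson--Morozov theorem gives a homomorphism from $SL_2$
to this centralizer which sends
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $u_j$.
Restricting it to the matrices $\diag(e^{i\theta},e^{-i\theta})$, we obtain a
homomorphism
\[
  Y_j:=D_j\times(\mathbb R/2\pi\mathbb Z)\longrightarrow H.
\]
After a conjugation its image lies in $K$. Let $\mu_j$ be the normalized Haar
measure of $Y_j$ multiplied by $1+\cos\theta$. It is a probability measure,
and we integrate class functions on $K$ against it.

\begin{lem}\label{lem:measure}
For every $H$-module $R$ we have $\int\varphi_R\,d\mu_j=\dim R^{M_j}/\dim R$.
\end{lem}
\begin{proof}
The dimension of $R^{M_j}$ is the number of irreducible summands of the
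$SL_2$-module $R^{D_j}$. This is the sum of the multiplicities of the weights
$0$ and $1$.
\end{proof}

\begin{defn}
For a continuous class function $f$ on $K$ we denote by $\langle f\rangle$
its mean for the Haar measure and put
\[
  \cE(f):=2g+\sum_{j=0}^p\int(1-\RE f)\,d\mu_j.
\]
We say that $f$ is of \textsl{positive type} if it is a convex combination of
finitely many $\varphi_R$ with $R$ trivial on the scalars. A \textsl{test
module} is an $H$-module $B$ on which the scalars act trivially and $S$ acts
non-trivially. For such a module we put
\[
  \delta_B(k):=\max\{|z-1|^2\,;\,z\text{ is an eigenvalue of $k$ on }B\}.
\]
\end{defn}

If $R$ is trivial on the scalars, Lemma~\ref{lem:measure} gives
\begin{equation}\label{eq:Eh}
  \cE(\varphi_R)=2+\frac{h(R)-2\dim R^\Gamma}{\dim R},
\end{equation}
and $\dim R^\Gamma=\langle\varphi_R\rangle\dim R$. Therefore
\begin{gather}
  h(\End V)\ge n^2\bigl(\cE(|\varphi_V|^2)-2\bigr),\label{eq:hEnd}\\
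  \cE(\Theta)\ge2-2\langle\Theta\rangle
  \qquad\text{if $\Theta$ is of positive type.}\label{eq:Scott}
\end{gather}
Products of functions of positive type are of positive type.

\begin{lem}\label{lem:Hurwitz}
Let $B$ be a test module. There is a set $J$ of at most five indices such
that for every $H$-module $R$
\[
  \cE(\varphi_R)\ge2+\frac1{42}
   -100\sum_{j\in J}\int|\varphi_R|\,\delta_B\,d\mu_j.
\]
\end{lem}
\begin{proof}
Let $e_j\le\infty$ be the order of $\gamma_j$ in $GL(B)$ and put
$e_j'=\min\{e_j,7\}$. The action of $\Gamma$ on $B$ factors through the
orbifold group with the orders $e_j$. This group is virtually abelian if
$2g+\sum(1-1/e_j)\le2$, whereas $S$ acts non-trivially on $B$. So the
signature is hyperbolic. It remains hyperbolic if we replace $e_j$ by $e_j'$
and keep only the five largest orders. The Hurwitz bound then gives a set $J$
with $\#J\le5$ and
\[
  2g+\sum_{j\in J}(1-1/e_j')\ge2+\frac1{42}.
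\]
Since $1-\RE\varphi_R\ge0$, it suffices to prove
\begin{equation}\label{eq:local}
  \int\RE\varphi_R\,d\mu_j\le\frac1{e_j'}
   +100\int|\varphi_R|\,\delta_B\,d\mu_j.
\end{equation}

Let $\Lambda$ be the group generated by the characters of $Y_j$ occurring in
$B$. If $u_j$ acts trivially on $B$, then $\Lambda$ has order $e_j$ and
consists of characters of $D_j$, and we put $l=e_j'$. Otherwise $\Lambda$ is
infinite and $e_j'=7$, and we put $l=14$. Choose distinct
$\chi_1,\dots,\chi_l\in\Lambda$ which span a connected subgraph of the Cayley
graph defined by the characters occurring in $B$, and put
$\Phi=|(\chi_1+\dots+\chi_l)/l|^2$. Then
\[
  0\le1-\Phi=\frac1{2l^2}\sum_{a,b}|\chi_a-\chi_b|^2
  \le\frac{(l-1)^2}2\,\delta_B\le100\,\delta_B.
\]
The Fourier coefficients of $\Phi$ lie in $[0,1/l]$. Those of
$(1+\cos\theta)\Phi$ lie in $[0,1/l]$ in the first case, where $\Phi$ does not
depend on $\theta$, and in $[0,2/l]$ in the second. In both cases they are at
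most $1/e_j'$. On $Y_j$ the function $\varphi_R$ is a convex combination of
characters, and so $0\le\int\varphi_R\Phi\,d\mu_j\le1/e_j'$. Writing
$\varphi_R=\varphi_R\Phi+\varphi_R(1-\Phi)$, we obtain \eqref{eq:local}.
\end{proof}

The next proposition combines this lemma with \eqref{eq:Scott}.

\begin{prop}\label{prop:key}
Let $R$ be an $H$-module and $B$ a test module. Let $\Theta\ge0$ be of
positive type, let $\psi$ be a continuous class function with
$0\le\psi\le1$, and let $L\ge1$. If
\[
  |\varphi_R|\le\Theta\psi\quad\text{and}\quad\delta_B\le L(1-\psi)
\]
on $K$, then
\[
  \cE(\varphi_R)\ge2+\frac1{10^4L}-2\langle\Theta\rangle.
\]
\end{prop}
\begin{proof}
Put $\epsilon=\sum_j\int\Theta(1-\psi)\,d\mu_j$. By \eqref{eq:Scott},
\[
  \cE(\varphi_R)\ge\cE(\Theta\psi)=\cE(\Theta)+\epsilon
  \ge2-2\langle\Theta\rangle+\epsilon.
\]
This proves the claim if $\epsilon\ge1/(10^4L)$. Otherwise we use
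$|\varphi_R|\delta_B\le L\Theta(1-\psi)$ and Lemma~\ref{lem:Hurwitz}, which
give $\cE(\varphi_R)\ge2+\frac1{42}-100L\epsilon>2+\frac1{42}-\frac1{100}$.
\end{proof}

\begin{cor}\label{cor:key}
Let $\tau$ be of positive type with $0\le\tau\le1$. Suppose
$\langle\tau\rangle\le d^{-2}$, $\delta_B\le10d(1-\tau)$ for a test module
$B$, and
\begin{equation}\label{eq:gain}
  |\varphi_R|\le\tau-\tfrac18\tau(1-\tau)+Cd^{-3/2}(1-\tau).
\end{equation}
If $d$ is large, then $\cE(\varphi_R)\ge2+10^{-6}/d$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:key} with $\Theta=\tau+2Cd^{-3/2}(1-\tau)$,
$\psi=1-\frac18(1-\tau)$ and $L=80d$. Here
$\langle\Theta\rangle=O(d^{-3/2})$.
\end{proof}

To estimate $\delta_B$ we use the following remark. Let $k$ be a unitary
matrix of size $d$ with eigenvalues $z_1,\dots,z_d$. Put $z=\tr k/d$ and
$\tau=|z|^2$. Then
\begin{equation}\label{eq:var}
  1-\tau=\frac1d\sum_{a=1}^d|z_a-z|^2,\quad\text{and hence}\quad
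  |z_a/z_b-1|^2\le2d(1-\tau).
\end{equation}

\section{Tensor products}\label{sec:tensor}
\begin{lem}\label{lem:tensor}
Suppose that $V=V'\otimes V''$ and that $H$ normalizes the subalgebras
$\End V'$ and $\End V''$. Suppose also that $\dim V'\ge\dim V''$ and that $S$
acts non-trivially on $\End V''$. If $n$ is large, then
$\cE(|\varphi_V|^2)\ge2+c/\sqrt n$.
\end{lem}
\begin{proof}
Put $a=\dim V'$ and $b=\dim V''$. We apply Proposition~\ref{prop:key} with
$R=\End V$, $B=\End V''$, $\Theta=\varphi_{\End V'}$ and $\psi=\varphi_B$. By
\eqref{eq:var} we may take $L=2b$, and $\langle\Theta\rangle=a^{-2}$ by
Schur's lemma. Since $a^2\ge b\sqrt n$, we have
\[
  \cE(|\varphi_V|^2)-2\ge\frac1b\Bigl(\frac1{2\cdot10^4}-\frac2{\sqrt n}\Bigr).
\]
The claim follows from $b\le\sqrt n$.
\end{proof}

In the rest of this section and in \S\ref{sec:simple} we assume that $n\ge2$
and that $V$ is an irreducible $S$-module. Let $S_1,\dots,S_s$ be the simple
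factors of $S$. Then $V=V_1\otimes\dots\otimes V_s$, where $V_i$ is a
non-trivial irreducible module of $S_i$, and $H$ permutes the subalgebras
$\End V_i$. If this action is not transitive, Lemma~\ref{lem:tensor} applies.

Suppose that it is transitive and put $a=\dim V_i$, so that $n=a^s$. Give each
$V_i$ a metric invariant under $K\cap S_i$. An element $k\in K$ is a tensor
product of unitary maps $k_i:V_i\to V_{\pi(i)}$, where $\pi$ is a permutation.
Put $\tau_i(k)=|\tr k_i|^2/a^2$ if $\pi(i)=i$ and $\tau_i(k)=0$ otherwise. For
the test module $B=\bigoplus_i\End V_i$ we put
\begin{equation}\label{eq:sigma}
  \tau:=\varphi_B=\frac1s\sum_{i=1}^s\tau_i,\qquad
  \sigma:=\tau+\frac{1-\tau}a.
\end{equation}
Both functions are of positive type and $\langle\tau\rangle=1/(sa^2)$.

The trace of $k$ on $V$ is the product, over the cycles of $\pi$, of traces of
unitary matrices of size $a$. A cycle of length $l\ge2$ thus contributes a
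factor at most $a^{2-2l}\le a^{-l}$ to $|\varphi_V(k)|^2$. By the inequality
of arithmetic and geometric means,
\begin{equation}\label{eq:induced}
  |\varphi_V|^2\le\prod_{i=1}^s\Bigl(\tau_i+\frac{1-\tau_i}a\Bigr)\le\sigma^s.
\end{equation}
Moreover we have
\begin{equation}\label{eq:deltaB}
  \delta_B\le2as(1-\tau)\le4as(1-\sigma).
\end{equation}
Indeed, the first inequality follows from \eqref{eq:var} if $\pi=1$, and from
$\delta_B\le4$ and $1-\tau\ge2/s$ if $\pi\ne1$.

\begin{lem}\label{lem:induced}
Suppose that $H$ permutes the $s\ge2$ factors transitively and that $n$ is
large. Then $\cE(|\varphi_V|^2)\ge2+c/\sqrt n$. If $s\ge3$, then also
$\cE(\varphi_V)>2$.
\end{lem}
\begin{proof}
Let $R$ be $\End V$, or either of $\End V$ and $V$ if $s\ge3$. By
\eqref{eq:induced} we have $|\varphi_R|\le\sigma^{3/2}$ and
$|\varphi_R|\le\sigma^{s/2}$.

Suppose $s\le5$. Then $a$ is large. If $\tau\ge8/a$, then
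\[
  \sigma^{3/2}\le\sigma-\tfrac12\sigma(1-\sigma)
  \le\tau+\frac{1-\tau}a-\tfrac14\tau(1-\tau)
  \le\tau-\tfrac18\tau(1-\tau).
\]
If $\tau<8/a$, then $\sigma^{3/2}\le27a^{-3/2}\le54a^{-3/2}(1-\tau)$. So
Corollary~\ref{cor:key} applies with $d=a\le\sqrt n$.

Suppose $s\ge6$ and put $l=\lfloor s/2\rfloor-1\ge2$. We apply
Proposition~\ref{prop:key} with $\Theta=\sigma^l$, $\psi=\sigma$ and $L=4as$.
We estimate $\langle\Theta\rangle$ in two ways. First,
\[
  \langle\Theta\rangle\le\langle\sigma^2\rangle
  \le2\langle\tau\rangle+2a^{-2}\le4a^{-2}.
\]
Secondly, on each connected component of $K$ the $\tau_i$ are independent
random variables with values in $[0,1]$. Their means are at most
$a^{-2}\le\frac14$ by Schur's orthogonality relations. Hoeffding's
inequality \cite{Ho} shows that $\tau\ge\frac12$ has probability at most
$e^{-s/8}$, and $\sigma\le\frac34$ when $\tau<\frac12$. Hence
\[
  \langle\Theta\rangle\le(3/4)^l+e^{-s/8}\le3e^{-s/8}.
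\]
The geometric mean of the two bounds with the weights $\frac34$ and $\frac14$
gives
\[
  L\langle\Theta\rangle\le16\,s\,e^{-s/32}a^{-1/2},
\]
which tends to $0$ as $a^s\to\infty$. Thus $\cE(\varphi_R)\ge2+c/(as)$ for
large $n$, and $as\le2\sqrt n$.
\end{proof}

\section{Simple groups}\label{sec:simple}
In this section the Lie algebra $\mathfrak g$ of $S$ is simple. The group
$H/\C^\times$ embeds in $\Aut\mathfrak g$, and $K$ acts by automorphisms
preserving a compact form of $\mathfrak g$. Let
$\lambda=\sum\lambda_i\omega_i$ be the highest weight of $V$, written in terms
of the fundamental weights.

For a Borel subalgebra $\bb$ let $v_\bb\in V$ be a highest weight vector of
norm one. We denote by $\Ex$ the invariant mean over $\bb$. By Schur's lemma
the mean of the orthogonal projections onto $\C v_\bb$ is $I_n/n$, so that
$\varphi_V(k)=\Ex\,(kv_\bb,v_\bb)$. Let $\Delta_i(\bb',\bb)\in[0,1]$ be the
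absolute value of the inner product of the unit highest weight vectors for
$\bb'$ and $\bb$ in the $i$-th fundamental module. The vector $v_\bb$ is a
tensor product of such vectors, and $kv_\bb$ is a highest weight vector for
$k\bb$. Hence
\begin{equation}\label{eq:coherent}
  |\varphi_V(k)|\le\Ex\prod_i\Delta_i(k\bb,\bb)^{\lambda_i}.
\end{equation}
This holds whether the automorphism $k$ is inner or not.

\begin{lem}\label{lem:fixed}
For each $\mathfrak g$ there is a number $N(\mathfrak g)$ such that
$\cE(|\varphi_V|^2)$ and $\cE(\varphi_V)$ are at least $2+\frac1{84}$ if
$n\ge N(\mathfrak g)$.
\end{lem}
\begin{proof}
We have $\Delta_i(k\bb,\bb)=1$ if and only if $k\bb$ and $\bb$ lie in the same
maximal parabolic subalgebra of type $i$. If this holds for every $\bb$, then
$k$ preserves all parabolic subalgebras of type $i$. The adjoint group acts
faithfully on the variety of these subalgebras, so $k$ is then the identity of
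$\mathfrak g$. For any other automorphism $k$ the equality holds only on a
proper subvariety of the flag variety.

Consequently the continuous functions
$\delta_{\mathfrak g}(k)\,\Ex\,\Delta_i(k\bb,\bb)^l$ on the automorphism group
of the compact form decrease pointwise to $0$ as $l\to\infty$. By Dini's
theorem the convergence is uniform. Since $\max\lambda_i\to\infty$ as
$n\to\infty$, \eqref{eq:coherent} shows that
$\sup|\varphi_V|\delta_{\mathfrak g}\to0$. Now apply Lemma~\ref{lem:Hurwitz}
with $B=\mathfrak g$.
\end{proof}

It remains to treat $\mathfrak{sl}_d$, $\mathfrak{so}_d$ and $\mathfrak{sp}_d$
for large $d$, where $\C^d$ is the natural module. Let $K_0\subset U(d)$ be
$SU(d)$, $SO(d)$ or the compact symplectic group, respectively. An automorphism
of the compact form is the conjugation by a map $k$ of $\C^d$ of one of the
following kinds, and we define $\tau(k)$ accordingly.
\begin{itemize}
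\item[(a)] $k$ is in $U(d)$, $O(d)$ or $K_0$, respectively.
 We put $\tau(k)=|\tr k|^2/d^2$.
\item[(b)] $K_0=SU(d)$ and $k$ is antiunitary. We put $\tau(k)=0$.
\end{itemize}
For subspaces $F$ and $F'$ of $\C^d$ of the same dimension $l$, with orthogonal
projections $P_F$ and $P_{F'}$, put
\[
  \Delta(F,F'):=\bigl|\det(P_F|_{F'})\bigr|,\qquad
  y(F,F'):=\|P_FP_{F'}\|/\sqrt l.
\]
The determinant is taken in orthonormal bases and $\|\cdot\|$ is the
Hilbert--Schmidt norm. Comparing the geometric and quadratic means of the
singular values, we have
\begin{equation}\label{eq:AMGM}
  \Delta(F,F')\le y(F,F')^l,\qquad 0\le y(F,F')\le1.
\end{equation}

We use the concentration of the Haar measure of $K_0$
(cf.~\cite[Theorem~5.17]{Me}). If $f:K_0\to\mathbb R$ is $1$-Lipschitz for the
Hilbert--Schmidt distance, then
\begin{equation}\label{eq:conc}
  \operatorname{Prob}(f\ge\Ex f+x)\le e^{-cdx^2}\qquad(x>0).
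\end{equation}

\begin{lem}\label{lem:moment}
Let $F$ and $F'$ have dimension $l$ with $1\le l\le d/2$. Suppose $F'=F$ in
case {\rm(a)} and $F'\perp F$ in case {\rm(b)}. Put $\tau=\tau(k)$ and
$y=y(\xi F,k\xi F')$, where $\xi\in K_0$ is distributed by the Haar measure.
If $d$ is large and $q\ge\max\{3,l/3\}$, then
\[
  \Ex\,y^q\le\tau-\tfrac14\tau(1-\tau)+Cd^{-3/2}(1-\tau).
\]
\end{lem}
\begin{proof}
We assume $d\ge300$. We first prove
\begin{equation}\label{eq:mean}
  \Ex\,y^2\le y_0^2:=\tau+(1-\tau)\frac{l+3}d.
\end{equation}
In case (b) let $e$ be a unit vector in $F'$. Given $\xi e$, the space $\xi F$
is uniformly distributed in $(\xi e)^\perp$. So
$\Ex\,|P_{\xi F}k\xi e|^2\le l/(d-1)$, which gives \eqref{eq:mean}.

In case (a) write $P_F=\frac ldI_d+\sum_QP_Q$, where $Q$ runs over the
non-trivial irreducible $K_0$-submodules of $\End\C^d$. They are mutually
non-isomorphic and stable under $k$, and $\sum\|P_Q\|^2=l-l^2/d$. Since
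$ly^2=\tr(P_{\xi F}kP_{\xi F}k^{-1})$, the orthogonality relations give
\[
  \Ex\,(1-y^2)=\frac1l\sum_Q\|P_Q\|^2\bigl(1-\varphi_Q(k)\bigr).
\]
For $SU(d)$ we have $Q=\mathfrak{sl}_d$ and $1-\varphi_Q\ge1-\tau$. In the
other cases $Q$ is the non-trivial part of $\Sym^2\C^d$ or of $\Lambda^2\C^d$,
and
\[
  \dim Q-\tr(k|Q)=\tfrac12d^2(1-\tau)\pm\tfrac12(d-\tr k^2).
\]
As $\tr k$ is real, \eqref{eq:var} gives
$0\le d-\tr k^2=2\sum(\operatorname{Im}z_a)^2\le2d(1-\tau)$. With
$\dim Q\le d(d+1)/2$ we obtain $1-\varphi_Q\ge(1-3/d)(1-\tau)$, and
\eqref{eq:mean} follows.

The function $y=\|P_{\xi F}kP_{\xi F'}\|/\sqrt l$ of $\xi$ is $4$-Lipschitz and
$\Ex\,y\le y_0$. Hence
\begin{equation}\label{eq:tail}
  \operatorname{Prob}(y\ge y_0+x)\le e^{-cdx^2}.
\end{equation}
We distinguish three ranges of $\tau$.

i) \ \textit{$\tau$ is near $0$.} Let $\tau\le\frac1{20}$, so that
$y_0\le\frac34$. By \eqref{eq:tail} we have
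$\Ex\,y^3\le C(y_0^3+d^{-3/2})\le C(\tau^{3/2}+(l/d)^{3/2})$ and
\[
  \Ex\,y^q\le0.9^{\,q-3}\,\Ex\,y^3+\operatorname{Prob}(y>0.9)
  \le C(\tau^{3/2}+d^{-3/2}).
\]
Here we used that $0.9^{\,q-3}l^{3/2}$ is bounded, because $l\le3q$. Thus
there is an absolute constant $\epsilon_0>0$ such that
$\Ex\,y^q\le\frac12\tau+Cd^{-3/2}$ for $\tau\le\epsilon_0$. This proves the
lemma for such $\tau$, and in particular in case (b).

ii) \ \textit{$\tau$ is near $1$.} Put $Y=1-y^2$ and $z=\tr k/d$. For an
orthonormal basis $e_1,\dots,e_l$ of $F$ we have
\[
  Y\le\frac1l\sum_{i=1}^l|(k-z)\xi e_i|^2,\qquad\|k-z\|^2=d(1-\tau).
\]
On the unit sphere of a Euclidean space, the mean square of a non-negative
quadratic form is at most three times the square of its mean. We apply this to
$\xi e_i$, or to its real and imaginary parts if $K_0=SO(d)$, and obtain
$\Ex\,Y^2\le C(1-\tau)^2$.

If $l\le d/10$, we use $y^q\le(1-Y)^{3/2}\le1-\frac32Y+\frac12Y^2$ and
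$\Ex\,Y\ge0.89(1-\tau)$. If $l>d/10$, then $q\ge6$, and we use
$y^q\le(1-Y)^3\le1-3Y+3Y^2$ and $\Ex\,Y\ge0.49(1-\tau)$. In both cases
\[
  \Ex\,y^q\le1-\tfrac43(1-\tau)+C(1-\tau)^2.
\]
Thus there is an absolute constant $\epsilon_1>0$ such that
$\Ex\,y^q\le\tau-\frac14(1-\tau)$ for $\tau\ge1-\epsilon_1$.

iii) \ \textit{$\epsilon_0\le\tau\le1-\epsilon_1$.} Since
$\tau^{3/2}\le\tau-\frac12\tau(1-\tau)$, we can fix $\eta$ with
$0<\eta\le\epsilon_1/10$ such that
$(\tau+3\eta)^{3/2}\le\tau-\frac13\tau(1-\tau)$ on this interval. By
\eqref{eq:tail}, the probability of $y^2>y_0^2+\eta$ tends to $0$ uniformly as
$d\to\infty$. If $l\le\eta d$ and $d\ge3/\eta$, then
$y_0^2+\eta\le\tau+3\eta$, and so
\[
  \Ex\,y^q\le\tau-\tfrac13\tau(1-\tau)+o(1).
\]
If $l>\eta d$, then $y_0^2+\eta\le1-\epsilon_1/3$ and $q\ge\eta d/3$, and so
$\Ex\,y^q=o(1)$. Either bound suffices for large $d$.
\end{proof}

Let $r$ be the rank of $\mathfrak g$. We define
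$\deg\lambda:=\sum\nu_i\lambda_i$, where
\[
  \nu_i:=\begin{cases}
   \min\{i,d-i\}&\text{for }\mathfrak{sl}_d,\\
   (r-1)/2&\text{for the spin weights of }\mathfrak{so}_d,\\
   i&\text{otherwise.}
  \end{cases}
\]
Let $d$ be large. The modules of degree $1$ are $\C^d$ and its dual. Those of
degree $2$ are the non-trivial irreducible summands of $\C^d\otimes\C^d$, of
its dual and of $\End\C^d$. All other non-trivial irreducible modules have
degree at least $3$. Weyl's dimension formula is increasing in each
$\lambda_i$. Inspecting the fundamental modules and those of degree $2$, we
see that $n\ge d^2/4$ if $\deg\lambda\ge2$.

\begin{prop}\label{prop:classical}
Let $\mathfrak g$ be $\mathfrak{sl}_d$, $\mathfrak{so}_d$ or $\mathfrak{sp}_d$
with $d$ large. If $\deg\lambda\ge2$, then
$\cE(|\varphi_V|^2)\ge2+c/\sqrt n$. If $\deg\lambda\ge3$, then
$\cE(\varphi_V)>2$.
\end{prop}
\begin{proof}
A Borel subalgebra $\bb$ corresponds to a flag $(F_i)$ with $\dim F_i=i$, which
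is isotropic for $\mathfrak{so}_d$ and $\mathfrak{sp}_d$. The highest weight
line in $\Lambda^i\C^d$ is $\Lambda^iF_i$. In case (a) we therefore have
\[
  \Delta_i(k\bb,\bb)=\Delta(F_i,kF_i)=\Delta(F_i^\perp,kF_i^\perp)
\]
unless $\omega_i$ is a spin weight. For a spin weight we have
$\Delta_i(k\bb,\bb)^2=\Delta(F,kF)$, with $F$ the corresponding maximal
isotropic subspace, unless $d$ is even and $\det k=-1$. In that last case
$\lambda_{r-1}=\lambda_r$, because $k$ induces the diagram automorphism, and
$\Delta_{r-1}\Delta_r=\Delta(F_{r-1},kF_{r-1})$. In case (b) the flag of $k\bb$
is $(kF_{d-i}^\perp)$, so that
\[
  \Delta_i(k\bb,\bb)=\Delta(F_i,kF_{d-i}^\perp)=\Delta(F_i^\perp,kF_{d-i}).
\]
For $\mathfrak{sl}_d$ we use the expression in which the subspaces have
dimension at most $d/2$. By \eqref{eq:AMGM} we have in all cases
\[
  \prod_i\Delta_i(k\bb,\bb)^{\lambda_i}\le\prod_iy_i^{\nu_i\lambda_i},
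\]
where $y_i$ is a random variable as in Lemma~\ref{lem:moment} with $l\le3\nu_i$.

Put $(R,e)=(\End V,2)$ for the first claim and $(R,e)=(V,1)$ for the second.
Then $q:=e\deg\lambda\ge3$, and $q\ge\nu_i$ whenever $\lambda_i>0$. It follows
from \eqref{eq:coherent} and the weighted inequality of the means that
\[
  |\varphi_R|=|\varphi_V|^e\le\Ex\prod_iy_i^{e\nu_i\lambda_i}
  \le\sum_i\frac{\nu_i\lambda_i}{\deg\lambda}\,\Ex\,y_i^q.
\]
So Lemma~\ref{lem:moment} gives \eqref{eq:gain}.

Put $B=\End\C^d$ if case (b) does not occur in $K$. Otherwise let $B$ be
induced from the module $\End\C^d$ of the subgroup of index $2$ acting by inner
automorphisms. Then $B$ is a test module, $\tau=\varphi_B$ and
$\langle\tau\rangle\le d^{-2}$. Moreover $\delta_B\le2d(1-\tau)$, by
\eqref{eq:var} in case (a) and by $\delta_B\le4$ in case (b).
Corollary~\ref{cor:key} gives $\cE(\varphi_R)\ge2+10^{-6}/d$, and
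$d\le2\sqrt n$.
\end{proof}

\section{Systems with few accessory parameters}
Let $V$ be an irreducible $S$-module as in \S\ref{sec:tensor}. If $S$ is not
simple, Lemma~\ref{lem:tensor} or Lemma~\ref{lem:induced} applies. If $S$ is
simple, Proposition~\ref{prop:classical} covers all but finitely many
$\mathfrak g$, and Lemma~\ref{lem:fixed} covers the rest. Thus we obtain the
following proposition, for a surface $X$ of any genus.

\begin{prop}\label{prop:Lie}
Suppose that $V$ is an irreducible $S$-module which is not standard. If $n$ is
large, then $\cE(|\varphi_V|^2)\ge2+c/\sqrt n$, and hence
$h(\End V)\ge cn^{3/2}$.
\end{prop}

We return to a tuple $\mathbf M$ and its group $G$.

\begin{thm}\label{thm:main}
There exist absolute constants $c>0$ and $N$ with the following property.
Let $\mathbf M$ be an irreducible tuple. Let $U\subset V$ be an irreducible
$G^\circ$-submodule of dimension $m\ge2$, and let $w$ be the dimension of its
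isotypic component. If
\[
  w\ge N\quad\text{and}\quad2-\idx\mathbf M<c\,w^{3/2},
\]
then $U$ is standard and $m>\sqrt w$.

In particular, suppose that $\mathbf M$ is primitive of rank $n\ge N$ and
satisfies \eqref{eq:few}. Then either $G$ is finite modulo scalars, or $S$ is
$SL_m$, $SO_m$ or $Sp_m$ with $m>\sqrt n$ and $V$ is a direct sum of copies of
the standard module.
\end{thm}
\begin{proof}
Let $W$ be the isotypic component and let $\Gamma'\subset\Gamma$ be its
stabilizer, which has finite index. By Clifford's theorem $W$ is an irreducible
$\Gamma'$-module and $V=\Ind_{\Gamma'}^\Gamma W$. Then
$\Ind_{\Gamma'}^\Gamma\End W$ is a direct summand of $\End V$. By
\eqref{eq:hprop} and \eqref{eq:hEnd},
\begin{equation}\label{eq:reduce}
  2-\idx\mathbf M=h(\End V)\ge h(\End W)
  \ge w^2\bigl(\cE(|\varphi_W|^2)-2\bigr).
\end{equation}
Here the notation of \S\ref{sec:Scott} is applied to $\Gamma'$ and $W$.

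Write $W=U'\otimes U$, where $U'$ is the space of multiplicities. The
subalgebra $\End U$ is generated by $G^\circ$ and $\End U'$ is its commutant,
so both are normalized by $\Gamma'$. Since $m\ge2$, the group $S$ acts
non-trivially on $\End U$. If $m\le\sqrt w$, then Lemma~\ref{lem:tensor} gives
$\cE(|\varphi_W|^2)\ge2+c/\sqrt w$.

Suppose that $m>\sqrt w$ and that $U$ is not standard. Then $m$ is large and
Proposition~\ref{prop:Lie} applies to $\Gamma'\to PGL(U)$. By \eqref{eq:Eh} the
number $\cE(\varphi_{\End U})$ depends only on the $\Gamma'$-module $\End U$.
As $|\varphi_W|^2=\varphi_{\End U'}\varphi_{\End U}\le\varphi_{\End U}$, we have
\[
  \cE(|\varphi_W|^2)\ge\cE(\varphi_{\End U})\ge2+c/\sqrt m\ge2+c/\sqrt w.
\]
In both cases \eqref{eq:reduce} gives $2-\idx\mathbf M\ge cw^{3/2}$, which
proves the first claim.

If $\mathbf M$ is primitive, then $W=V$, and $m=1$ means that $G^\circ$
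consists of scalars. The second claim follows.
\end{proof}

Up to conjugation, $GL_m$ has only finitely many connected semisimple
subgroups. Hence we have the following corollary.

\begin{cor}\label{cor:finite}
Fix the index of rigidity. Let $\mathbf M$ run over the irreducible tuples with
this index, of any rank and with any number of singular points, and let $U$ run
over the irreducible $S$-submodules of $V$. Then, up to isomorphism, only
finitely many pairs $(\text{image of }S,\,U)$ are not standard.
\end{cor}

\begin{cor}\label{cor:local}
Let $\mathbf M$ be rigid and Lie-irreducible of rank $n\ge N$. Then $S=SL_n$
unless there are $\varepsilon_0,\dots,\varepsilon_p\in\C^\times$ such that
$\varepsilon_0\cdots\varepsilon_p=1$ and $M_j^{-1}$ is conjugate to
$\varepsilon_jM_j$ for every $j$. If such numbers exist, then
\[
  S=\begin{cases}
   Sp_n&\text{if \ }\sum_{j=0}^p\rank(\varepsilon_j\Lambda^2M_j-1)=n(n-1)-2,\\
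   SO_n&\text{otherwise.}
  \end{cases}
\]
\end{cor}
\begin{proof}
The module $V$ is standard by Theorem~\ref{thm:main}. If $S$ is $SO_n$ or
$Sp_n$, then $G$ preserves the bilinear form up to scalars, and this gives the
$\varepsilon_j$. Conversely, the numbers $\varepsilon_j$ define a character
$\varepsilon$ of $\Gamma$ such that $V^*$ and $V\otimes\varepsilon$ have
conjugate local monodromies. They are isomorphic by rigidity
\cite[Theorem~1.1.2]{Kz}, and so $S\ne SL_n$. The module
$R=\Lambda^2V\otimes\varepsilon$ is a direct summand of $\End V$, whence
$h(R)=0$. Its space of invariants has dimension $1$ if $S=Sp_n$ and $0$ if
$S=SO_n$. The criterion follows from \eqref{eq: h}, that is, from the definition
of $h(R)$.
\end{proof}

\begin{exmp}\label{ex:sharp}
{\rm i) }
Take a hypergeometric tuple of rank $d\ge5$ with generic exponents. Its group
contains $SL_d$ by \cite{BH}. Let $\mathbf M=(M_0,M_1,M_2)$ be its exterior
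square, so that $n=d(d-1)/2$ and $V$ is Lie-irreducible and not standard. If
$M_1$ comes from the pseudo-reflection, then $\rank(M_1-1)\le d-1$ and
$n^2-\dim Z(M_1)\le2n(d-1)$. Hence
\[
  2-\idx\mathbf M\le2+2n(d-1)\le2+2\sqrt2\,n^{3/2},
\]
and the exponent in Theorem~\ref{thm:main} is optimal.

{\rm ii) }
The rank must be assumed large even for rigid systems. Besides the examples of
type $G_2$ in \cite{DR}, the modules $\Sym^3\C^2$ and $\Sym^4\C^2$ of
$SL_2(\mathbb Z)$ give rigid triples with $S$ of type $A_1$. The dimensions of
the three centralizers are $8,6,4$ and $13,9,5$, respectively.
\end{exmp}

\section{Systems of Okubo normal form}
A system \eqref{eq:Okubo} may have of the order of $n^2$ accessory parameters,
but its monodromy satisfies another restriction. By Perron's index theorem it
has at least $n-n_j$ independent solutions holomorphic at $t_j$, since
$\det(xI_n-T)$ vanishes there to the order $n_j$. If $M_0$ is the monodromy at
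$\infty$, we therefore have
\begin{equation}\label{eq:rank}
  \rank(M_1-1)+\dots+\rank(M_p-1)\le n.
\end{equation}

\begin{lem}\label{lem:Otensor}
Let $\mathbf M$ be irreducible and satisfy \eqref{eq:rank}. Suppose
$V=V'\otimes V''$ and $M_j=M_j'\otimes M_j''$, where $a=\dim V'\ge2$ and
$b=\dim V''\ge2$. Then $n=4$.
\end{lem}
\begin{proof}
For $z\in\C^\times$ and $i\ge1$ let $\alpha_j(z,i)$ be the number of Jordan
blocks of $M_j'$ with the eigenvalue $z$ and size at least $i$. Define
$\beta_j(z,i)$ in the same way from $(M_j'')^{-1}$. Then
\[
  \sum\alpha_j=a,\qquad\sum\beta_j=b,\qquad
  \dim\ker(M_j-1)=\sum\alpha_j\beta_j,
\]
where the sums are over $(z,i)$. The matrices $M_1',\dots,M_p'$ have no common
eigenvector, so $\sum_{j=1}^p(a-\max\alpha_j)\ge a$. Hence
\[
  n\ge\sum_{j=1}^p\Bigl(ab-\sum\alpha_j\beta_j\Bigr)
   \ge b\sum_{j=1}^p(a-\max\alpha_j)\ge n.
\]
All these are equalities. Thus $\alpha_j$ takes its maximum at every point of
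the support of $\beta_j$, and by symmetry the same holds with $\alpha_j$ and
$\beta_j$ exchanged. So the two functions have the same support and are
constant on it. Let $l_j$ be the cardinality of this support. It is the degree
of the minimal polynomials of $M_j'$ and $M_j''$, and
$\sum_{j=1}^p(1-1/l_j)=1$. Therefore two of the $l_j$ equal $2$ and the others
equal $1$. Two matrices with quadratic minimal polynomials cannot act
irreducibly in dimension greater than $2$, whence $a=b=2$.
\end{proof}

\begin{thm}\label{thm:ONF}
There is an absolute constant $N$ with the following property. Let $\mathbf M$
be a Lie-irreducible tuple of rank $n\ge N$ satisfying \eqref{eq:rank}, for
example the monodromy of a system of ONF. Then one of the following holds.

{\rm i) } $S$ is $SL_n$, $SO_n$ or $Sp_n$.

{\rm ii) } The Lie algebra of $S$ is $\mathfrak{sl}_d$, $\mathfrak{so}_d$ or
$\mathfrak{sp}_d$, and $V$ is a summand of $\C^d\otimes\C^d$, of its dual or of
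$\End\C^d$.

{\rm iii) } $S$ has two simple factors, which are interchanged by $G$, and $V$
is the tensor product of standard modules of these factors.
\end{thm}
\begin{proof}
We use the notation of \S\ref{sec:Scott} with $g=0$. We multiply the lift $M_0$
by a scalar so that it has the eigenvalue $1$. Then \eqref{eq:rank} and
Lemma~\ref{lem:measure} give
\begin{equation}\label{eq:Esmall}
  \cE(\varphi_V)=\frac1n\sum_{j=0}^p\rank(M_j-1)<2.
\end{equation}
By Lemma~\ref{lem:Otensor} the group $G$ permutes the $s$ simple factors of $S$
transitively, and then $s\le2$ by Lemma~\ref{lem:induced}. If $s=1$,
Lemma~\ref{lem:fixed} and Proposition~\ref{prop:classical} give i) or ii).

Suppose that $s=2$ and that $V_1$ is not standard. Put $a=\dim V_1=\sqrt n$.
The module $B=\End V_1\oplus\End V_2$ is induced from $\End V_1$, so
$h(B)\ge ca^{3/2}$ by Proposition~\ref{prop:Lie} applied to the double
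covering. With $\tau$ and $\sigma$ as in \eqref{eq:sigma}, the formula
\eqref{eq:Eh} gives $\cE(\tau)\ge2+c/\sqrt a$. Since $|\varphi_V|\le\sigma$ by
\eqref{eq:induced}, we have
\[
  \cE(\varphi_V)\ge\cE(\sigma)=(1-1/a)\,\cE(\tau)>2
\]
for large $a$, which contradicts \eqref{eq:Esmall}.
\end{proof}

\begin{rem}
{\rm i) }
The middle convolution of an irreducible system \eqref{eq:Schl} with a generic
parameter is of ONF by \cite[Proposition~5.1]{Os}. Theorem~\ref{thm:ONF}
therefore applies to it whenever it is Lie-irreducible and of large rank.

{\rm ii) }
The case ii) of the theorem occurs in arbitrarily large rank. Let $d$ be
divisible by $4$. By \cite{Si} there is an irreducible triple
$(M_0',M_1',M_2')$ of semisimple matrices of size $d$ of the following kind.
The matrix $M_1'$ has the eigenvalues $1$ and $-1$, each with the multiplicity
$d/2$. The matrix $M_2'$ has the eigenvalues $1$, $z$, $z'$ with the
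multiplicities $d/2$, $d/2-1$, $1$. The numbers $z$, $z'$ and the eigenvalues
of $M_0'$ are generic subject to the relation between the determinants. The
Zariski closures of the groups generated by $M_0'$ and by $M_2'$ are tori, and
the first is maximal. Hence the group of the triple is $GL_d$. The matrices
$M_1=-\Lambda^2M_1'$ and $M_2=z^{-1}\Lambda^2M_2'$ have fixed spaces of
dimensions $d^2/4$ and $d(d-2)/4$, so they satisfy \eqref{eq:rank} with
$n=d(d-1)/2$.
\end{rem}

\end{document}
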